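\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\To}{\longrightarrow}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Fiber orders, dimension and spaces $C(K)$]{Fiber orders, dimension and isomorphisms of spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a counting argument, we construct for every compact space $Q$ a compact space $K$ of the same dimension such that $Q$ embeds into $L$ whenever $C(L)$ is isomorphic to $C(K)$. This solves in ZFC a problem of Pe\l czy\'nski. It also gives weakly compact subsets $K$ of a Hilbert space for which $C(K)$ is not isomorphic to any $C(L)$ with $L$ zero-dimensional, or even finite-dimensional.
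\end{abstract}

\maketitle

\section{Introduction and main results}

How much of the topology of a compact space $K$ is determined by the isomorphism class of the Banach space $C(K)$? For uncountable metrizable $K$ very little is: by Milutin's theorem \cite{Milutin}, $C(K)$ is isomorphic to $C(2^\omega)$, whatever the dimension of $K$ may be.

For a long time it was unknown whether, in the same way, every $C(K)$ is isomorphic to some $C(L)$ with $L$ zero-dimensional. Koszmider \cite{Kos04} gave a negative answer by means of spaces with few operators, see also \cite{Ple04}. A counterexample of another kind is the continuous image of a Radon--Nikod\'ym compact space constructed by Avil\'es and Koszmider \cite{AvKos}. These results force $\dim L\geq 1$, and they leave two problems open.

\begin{itemize}
\item Given $n$, is there a compact space $K$ with $\dim K=n$ such that $\dim L\geq n$ whenever $C(L)$ is isomorphic to $C(K)$? This was asked by Pe\l czy\'nski, see \cite{Kos10,Glo}. G\l odkowski \cite{Glo} constructed such spaces assuming Jensen's principle $\diamondsuit$. As far as we know, no example was available in ZFC for any $n\geq 2$.
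\smallskip
\item If $K$ is an Eberlein compact, that is, a weakly compact subset of a Banach space, is $C(K)$ isomorphic to $C(L)$ for a zero-dimensional $L$? Argyros and Arvanitakis \cite{ArgArv} proved that $C(K)$ is at least complemented in $C(L)$ for a zero-dimensional Eberlein compact $L$. We refer to \cite{AKproblems} for the surrounding problems. None of the counterexamples above is an Eberlein compact.
\end{itemize}

We solve both problems in ZFC, the first in the positive and the second in the negative. In fact an isomorphism can be forced to preserve any prescribed compact subspace.

\begin{thm}\label{main}
For every nonempty compact space $Q$ there is a compact space $K$ with $\dim K=\dim Q$ such that every compact space $L$ with $C(L)$ isomorphic to $C(K)$ contains uncountably many pairwise disjoint homeomorphic copies of $Q$.
\end{thm}

\begin{thm}\label{mainEberlein}
If $Q$ is metrizable, the space $K$ in Theorem~\ref{main} can be chosen in either of the following ways:
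\begin{itemize}
\item[(a)] as an Eberlein compact of weight $\omega_1$;
\item[(b)] as a weakly compact subset of the Hilbert space $\ell_2(\omega_2)$.
\end{itemize}
\end{thm}

Taking $Q=[0,1]^n$ we obtain the two answers.

\begin{cor}\label{cordim}
For every $n\geq 1$ there is an $n$-dimensional Eberlein compact $K$ of weight $\omega_1$ such that $\dim L\geq n$ whenever $C(L)$ is isomorphic to $C(K)$.
\end{cor}

If $Q$ is the Hilbert cube, no finite-dimensional $L$ will do. The weight in the corollary is the least possible, by Milutin's theorem, while the earlier ZFC examples for the bound $\dim L\geq 1$ have weight at least $\mathfrak c$.

Our method has a parallel in the work of Avil\'es and Kalenda \cite{AK} on the homeomorphic classification of nonmetrizable compacta. They use Shchepin's spectral theorem \cite{Shchepin} to pass to a typical projection $r$ of the space, and then they order each fiber of $r$ as follows: $s\leq t$ if every neighborhood $U$ of $s$ satisfies $r(V)\subset r(U)$ for some neighborhood $V$ of $t$. The inclusion $r(V)\subset r(U)$ means that $U$ may be substituted for $V$ in any nonempty intersection $V\cap r^{-1}(B)$. In the following relation, which survives linear isomorphisms, we make similar substitutions at many stages of the spectrum at once, and we ask that only a fixed proportion of them succeed.

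\begin{defn}\label{counting}
Let $\mathcal U=(U_\alpha)_{\alpha\in S}$ and $\mathcal V=(V_\alpha)_{\alpha\in S}$ be families of subsets of two spaces, and let $p>0$. We write $\mathcal U\leq_p\mathcal V$ if for every nonempty finite $I\subset S$ with $\bigcap_{\alpha\in I}V_\alpha\neq\emptyset$ there is $J\subset I$ such that $|J|\geq p|I|$ and $\bigcap_{\alpha\in J}U_\alpha\neq\emptyset$.
\end{defn}

Our space $K$ carries a chain of retractions $r_\alpha:K\To K_\alpha$, and one fiber of each $r_\alpha$ contains a copy of $Q$. This copy is typically an antichain for the fiber order. We arrange that a dense set of its points are minimal outside $K_\alpha$ in the sense of Definition~\ref{counting}. An isomorphism turns each such point into a measure on $L$, and every substantial piece of that measure lies below the point. Minimality then forces the relevant part of the measure to be almost a single atom. These atoms trace out a copy of $Q$ in $L$.

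The minimality is obtained from strong colorings due to Moore \cite{Moore} and Shelah \cite{Shelah}. The use of such colorings to restrict operators on Banach spaces goes back to Shelah and Stepr\=ans \cite{ShSt}. Eberlein compacta made of finite sets whose size is controlled by any two of their elements appear in \cite{BenSta}. Recovering topological information from large atoms of the measures representing an isomorphism is also a known technique, see for instance \cite{Ple15}.

The results have two limitations. First, isomorphism cannot be weakened to complemented embedding, since every $C(K)$ is complemented in some $C(L)$ with $L$ zero-dimensional \cite{Ditor}. Second, we get only the lower bound for $\dim L$ that Pe\l czy\'nski's problem asks for, whereas the $\diamondsuit$-examples of \cite{Glo} determine $\dim L$ exactly.

Throughout, compact spaces are Hausdorff, $\dim$ is the covering dimension, scalars are real, and measures are finite signed Radon measures.

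\section{Compact spaces defined by labelled families}\label{sectspaces}

Fix a nonempty compact space $Q$, a dense set $D\subset Q$, and an uncountable regular cardinal $\kappa>|D|$. Add to $Q$ a new isolated point $0$, and consider the compact space $(Q\cup\{0\})^\kappa$. The support of a point $x$ is $\supp x=\{\alpha:x_\alpha\neq 0\}$. For $A\subset\kappa$, the point $x|A$ agrees with $x$ on $A$ and is $0$ elsewhere. For $z\in Q$, the point $z\chi_A$ equals $z$ on $A$ and $0$ elsewhere. We write $z\chi_\alpha$ for $z\chi_{\{\alpha\}}$, and $0$ for the point with empty support.

\begin{defn}
A \emph{labelled family} is a set $\F$ of pairs $(A,z)$, where $A\subset\kappa$ is finite, $|A|\geq 2$ and $z\in D$, such that:
\begin{itemize}
\item[(F1)] if $(A,z)\in\F$, $B\subset A$ and $|B|\geq 2$, then $(B,z)\in\F$;
\item[(F2)] for any $\alpha\neq\beta$, the pairs $(A,z)\in\F$ with $\alpha,\beta\in A$ all have the same label $z$, and the sizes $|A|$ have a finite upper bound.
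\end{itemize}
The associated space is
$$K=K(\F)=\{0\}\cup\{z\chi_\alpha: z\in Q,\ \alpha<\kappa\}\cup\{z\chi_A:(A,z)\in\F\}.$$
\end{defn}

By (F1), $x|A\in K$ whenever $x\in K$. For $\alpha<\kappa$ we put
$$K_\alpha=\{x\in K:\supp x\subset\alpha\},\qquad O_\alpha=\{x\in K:\alpha\in\supp x\}.$$
The map $r_\alpha(x)=x|\alpha$ is a retraction of $K$ onto $K_\alpha$. Its fiber over $0$ contains $Q_\alpha=\{z\chi_\alpha:z\in Q\}$, a copy of $Q$. The sets $O_\alpha$ are clopen and form a point-finite family.

\begin{prop}\label{basic}
The space $K$ is compact and $\dim K=\dim Q$. If $Q$ is metrizable, then $K$ is an Eberlein compact of weight $\kappa$.
\end{prop}

\begin{proof}
Let $x$ be in the closure of $K$. If $|\supp x|\leq 1$, then $x\in K$. Otherwise take distinct $\alpha,\beta\in\supp x$. Since $0$ is isolated in $Q\cup\{0\}$, every finite $B$ with $\{\alpha,\beta\}\subset B\subset\supp x$ is contained in the support of a point of $K$. Hence $(B,z)\in\F$, where $z$ is the label given by (F2) for $\alpha,\beta$. The sizes of these sets $B$ are bounded, so $A=\supp x$ is finite and $(A,z)\in\F$. Moreover $x$ is in the closure of $O_\alpha\cap O_\beta\subset\{0,z\}^\kappa$. Thus $x=z\chi_A\in K$.

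For the dimension we use Dowker's theorem \cite[Section 3.1]{Engelking}: a normal space has dimension at most $n$ if it has a closed subset $F$ such that $F$, and every closed set disjoint from $F$, have dimension at most $n$. The closed set $K^1=\{x\in K:|\supp x|\leq 1\}$ is the one-point compactification of the topological sum of the $Q_\alpha$. Taking $F=\{0\}$ gives $\dim K^1\leq\dim Q$. Every point of $K\setminus K^1$ has a zero-dimensional clopen neighborhood of the form $O_\alpha\cap O_\beta$. Taking $F=K^1$ gives $\dim K\leq\dim Q$. The reverse inequality holds because $Q$ embeds into $K$.

Finally let $Q$ be metrizable. Fix a norm-continuous injection
\begin{equation}\label{embedding}
e:Q\cup\{0\}\To\ell_2\quad\text{with }e(0)=0\text{ and }\|e(z)\|\leq 1\text{ for all }z.
\end{equation}
Then $x\mapsto(e(x_\alpha))_{\alpha<\kappa}$ is a coordinatewise continuous injection of $K$ into the unit ball of $c_0(\kappa\times\omega)$, hence an embedding for the weak topology. The weight of $K$ is at most $\kappa$, and $\{z\chi_\alpha:\alpha<\kappa\}$ is a discrete subspace of size $\kappa$.
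\end{proof}

\section{A spectral theorem for isomorphisms}\label{sectspectral}

Let $K=K(\F)$, let $L$ be any compact space, and let $T:C(L)\To C(K)$ be an isomorphism. For $x\in K$ and $y\in L$ define measures $\mu_x$ on $L$ and $\nu_y$ on $K$ by
$$\int f\,d\mu_x=(Tf)(x),\qquad \int g\,d\nu_y=(T^{-1}g)(y).$$
If $U\subset L$ is open, then $|\mu_x|(U)$ is the supremum of $|(Tf)(x)|$ over all $f$ of norm at most one that vanish outside $U$. Therefore $x\mapsto|\mu_x|(U)$ is lower semicontinuous. The same applies to the measures $\nu_y$.

The next result plays the role of Shchepin's theorem. It says that the chain $(K_\alpha)$ is matched by closed subsets of $L$ at almost every stage. The counting of point-finite families in its proof is of the kind used by Rosenthal \cite{Rosenthal}.

\begin{thm}\label{spectral}
There are a closed unbounded set $\Lambda\subset\kappa$ and closed sets $L_\alpha\subset L$, $\alpha\in\Lambda$, such that a function $f\in C(L)$ vanishes on $L_\alpha$ if and only if $Tf$ vanishes on $K_\alpha$.
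\end{thm}

\begin{proof}
In a finite measure space, a point-finite family of measurable sets has only finitely many members of measure greater than a given $\varepsilon>0$. Indeed, the upper limit of an infinite sequence of such members would have measure at least $\varepsilon$. It follows that for each $j\geq 1$ the open sets
$$G_{\beta,j}=\{y\in L:|\nu_y|(O_\beta)>1/j\},\qquad\beta<\kappa,$$
form a point-finite family. By the same observation, the set
$$\Delta(x)=\{\beta<\kappa:|\mu_x|(G_{\beta,j})>0\text{ for some }j\}$$
is countable for every $x\in K$.

Let $K'$ consist of the points of $K$ with all coordinates in $D\cup\{0\}$. Then $K'\cap K_\alpha$ is dense in $K_\alpha$ and has cardinality less than $\kappa$. Since supports are finite and $\kappa$ is regular,
$$\Lambda=\{\alpha<\kappa:\Delta(x)\subset\alpha\text{ for all }x\in K'\cap K_\alpha\}$$
is closed and unbounded. For $\alpha\in\Lambda$, let $L_\alpha$ be the closure of the union of the supports of the measures $\mu_x$, $x\in K'\cap K_\alpha$.

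If $f$ vanishes on $L_\alpha$, then $Tf$ vanishes on $K'\cap K_\alpha$, and so on $K_\alpha$. Conversely, suppose that $Tf$ vanishes on $K_\alpha$. Let $y$ be in the support of $\mu_x$ for some $x\in K'\cap K_\alpha$. For $\beta\geq\alpha$ the open sets $G_{\beta,j}$ are $|\mu_x|$-null, so they do not contain $y$, and hence $|\nu_y|(O_\beta)=0$. Thus $K\setminus K_\alpha=\bigcup_{\beta\geq\alpha}O_\beta$ is a union of open null sets for the Radon measure $|\nu_y|$, and is itself null. We get $f(y)=\int Tf\,d\nu_y=0$. Such points $y$ are dense in $L_\alpha$.
\end{proof}

\section{Fiber orders and the counting relation}\label{sectorders}

We start with the two properties of the relations $\leq_p$ that make them suitable for linear problems.

\begin{lem}\label{transfer}
Let $\mathcal U=(U_\alpha)$, $\mathcal V=(V_\alpha)$ and $\mathcal W=(W_\alpha)$ be families with the same index set.
\begin{itemize}
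\item[(i)] If $\mathcal W\leq_q\mathcal U$ and $\mathcal U\leq_p\mathcal V$, then $\mathcal W\leq_{pq}\mathcal V$.
\item[(ii)] Let $V_\alpha\subset X$, let the $U_\alpha$ be Borel subsets of a compact space $Y$, and let $(\sigma_x)_{x\in X}$ be measures on $Y$ of norm at most $C$. If $|\sigma_x|(U_\alpha)\geq\varepsilon>0$ whenever $x\in V_\alpha$, then $\mathcal U\leq_{\varepsilon/C}\mathcal V$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows by applying the definition twice. For (ii), let $x\in\bigcap_{\alpha\in I}V_\alpha$. The function $\sum_{\alpha\in I}1_{U_\alpha}$ has integral at least $\varepsilon|I|$ with respect to $|\sigma_x|$. So its value at some point is at least $\varepsilon|I|/C$.
\end{proof}

Next we state the combinatorial property of $\F$ that controls the fiber orders of $K$. Families with this property are constructed in Section~\ref{sectexamples}.

\begin{defn}\label{rigid}
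Let $k\geq 2$. A stationary set $S\subset\kappa$ is \emph{$k$-rigid} for $\F$ if the following holds. Given a stationary $S'\subset S$, a point $z\in D$, and finite sets $E_\alpha\subset\kappa$ with $\alpha\in E_\alpha$ for $\alpha\in S'$, there is $I\subset S'$ such that:
\begin{itemize}
\item[(R1)] $(I,z)\in\F$, and $E_\alpha\cap I=\{\alpha\}$ for all $\alpha\in I$;
\item[(R2)] for each $x\in K$, at most $|I|/k$ indices $\alpha\in I$ satisfy
$$x|E_\alpha\notin K_\alpha\cup\{z\chi_\alpha\}.$$
\end{itemize}
The family $\F$ is \emph{rigid} if it has a $k$-rigid set for every $k\geq 2$.
\end{defn}

Condition (R1) already determines the fiber order of \cite{AK} on the copies of $Q$.

\begin{prop}\label{antichain}
Let $S$ be $k$-rigid. For all $\alpha\in S$ outside a nonstationary set, the points of $Q_\alpha$ are pairwise incomparable in the fiber order of $r_\alpha^{-1}(0)$.
\end{prop}

\begin{proof}
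Put $B(\alpha,z)=\{\beta<\alpha:(\{\beta,\alpha\},z)\in\F\}$ for $z\in D$. For fixed $z$, the $\alpha\in S$ with $B(\alpha,z)$ finite form a nonstationary set. Otherwise we could apply Definition~\ref{rigid} with $E_\alpha=B(\alpha,z)\cup\{\alpha\}$, and for $\alpha=\max I$ we would get $I\subset E_\alpha$, contrary to (R1). As $|D|<\kappa$, we may consider only those $\alpha$ for which all the sets $B(\alpha,z)$ are infinite.

Let $s\neq t$ be points of $Q$. Take an open $G\subset Q$ with $s\in G$ and $t\notin\overline G$, and let $U=\{x\in K:x_\alpha\in G\}$. Points of $K$ are constant on their supports, so $z\chi_\beta\in r_\alpha(U)$ implies $z\in G$. On the other hand, every neighborhood $V$ of $t\chi_\alpha$ contains a point $z\chi_{\{\beta,\alpha\}}$ with $z\in D\setminus G$ and $\beta\in B(\alpha,z)$. Hence $r_\alpha(V)\not\subset r_\alpha(U)$, and $s\chi_\alpha\not\leq t\chi_\alpha$.
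\end{proof}

\begin{rem}
For comparison, take $\F=\emptyset$ and $Q$ metrizable and uncountable. Then all points of $Q_\alpha$ are equivalent in the fiber order. Milutin's theorem can be applied to each $Q_\alpha$ separately, and the isomorphism class of $C(K)$ does not depend on $Q$.
\end{rem}

What we need for isomorphisms is the following counting analogue of Proposition~\ref{antichain}. It is the minimality property mentioned in the introduction.

\begin{prop}\label{minimal}
Let $S$ be $k$-rigid, $S'\subset S$ stationary and $z\in D$. For $\alpha\in S'$, let $V_\alpha$ be a neighborhood of $z\chi_\alpha$ in $K$, and let $W_\alpha\subset K$ be a closed set disjoint from $K_\alpha\cup\{z\chi_\alpha\}$. If $(W_\alpha)\leq_p(V_\alpha)$, then $p\leq 1/k$.
\end{prop}

\begin{proof}
For each $\alpha\in S'$, every large enough finite set $E_\alpha\ni\alpha$ has the following two properties:
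\begin{itemize}
\item[(a)] if $x\in K$ and $x|E_\alpha=z\chi_\alpha$, then $x\in V_\alpha$;
\item[(b)] if $x\in W_\alpha$, then $x|E_\alpha\notin K_\alpha\cup\{z\chi_\alpha\}$.
\end{itemize}
Property (a) comes from the definition of the product topology. For (b), the disjoint compact sets $W_\alpha$ and $K_\alpha\cup\{z\chi_\alpha\}$ have disjoint projections to any large enough finite set of coordinates $E_\alpha$, while $x$ and $x|E_\alpha$ have the same projection.

Let $I$ be given by Definition~\ref{rigid}. By (R1) and (a), the point $z\chi_I$ belongs to $V_\alpha$ for all $\alpha\in I$. By (R2) and (b), no point belongs to more than $|I|/k$ of the sets $W_\alpha$, $\alpha\in I$. Hence $p|I|\leq|I|/k$.
\end{proof}

\section{Recovering $Q$ from the Banach space}\label{sectrecover}

We need an elementary criterion for a measure to be almost an atom.

\begin{lem}\label{atom}
Let $\lambda$ be a measure on a locally compact space $\Omega$ with $\|\lambda\|\geq 1$. Suppose that no two disjoint compact sets both have $|\lambda|$-measure greater than $1/4$. Then $|\lambda|(\Omega\setminus\{y\})\leq 1/4$ for some $y\in\Omega$.
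\end{lem}

\begin{proof}
Call a Borel set \emph{small} if its $|\lambda|$-measure is at most $1/4$. By inner regularity, every Borel set is small or has small complement. The complement of a union of two small sets has measure at least $1/2$, so the union is small. If every point had a small open neighborhood, all compact sets would be small, which is impossible as $\|\lambda\|\geq 1$. So some $y$ has no small open neighborhood. Every compact set missing $y$ is then small, and hence so is $\Omega\setminus\{y\}$.
\end{proof}

\begin{thm}\label{recover}
Let $\F$ be a rigid labelled family and $K=K(\F)$. If $C(L)$ is isomorphic to $C(K)$, then $L$ contains $\kappa$ pairwise disjoint homeomorphic copies of $Q$.
\end{thm}

\begin{proof}
Take an isomorphism $T:C(L)\To C(K)$ with $\|T^{-1}\|=1$, and put $C=\|T\|\geq 1$. We use the notation of Section~\ref{sectspectral}, so that $\|\mu_x\|\leq C$ and $\|\nu_y\|\leq 1$. Fix an integer $k>32C^3$ and a $k$-rigid set $S$. Intersecting with $\Lambda$, we may assume that $S\subset\Lambda$.

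For $\alpha\in S$ and $z\in Q$, let $\lambda_{\alpha,z}$ be the restriction of $\mu_{z\chi_\alpha}$ to the open set $\Omega_\alpha=L\setminus L_\alpha$. We identify $C_0(\Omega_\alpha)$ with the functions in $C(L)$ that vanish on $L_\alpha$. Thus $\lambda_{\alpha,z}$ represents the functional $f\mapsto(Tf)(z\chi_\alpha)$ on $C_0(\Omega_\alpha)$. We have
\begin{equation}\label{lower}
\|\lambda_{\alpha,z}\|\geq 1,\qquad \|a\lambda_{\alpha,z}+b\lambda_{\alpha,z'}\|\geq|a|+|b|\quad\text{if }z\neq z'.
\end{equation}
Indeed, there is $g\in C(K)$ of norm one which vanishes on $K_\alpha$ and takes prescribed values $\pm 1$ at one or two given points of $Q_\alpha$. By Theorem~\ref{spectral}, $T^{-1}g$ lies in the unit ball of $C_0(\Omega_\alpha)$.

\smallskip

\emph{Claim A}: Let $z\in D$, and let $S'$ be the set of all $\alpha\in S$ such that $\Omega_\alpha$ contains two disjoint compact sets of $|\lambda_{\alpha,z}|$-measure greater than $1/4$. Then $S'$ is not stationary.

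\emph{Proof of the claim}: Fix $\alpha\in S'$ and write $\lambda=\lambda_{\alpha,z}$. There are open sets $U_\alpha,U'_\alpha\subset L$, with disjoint closures contained in $\Omega_\alpha$, both of $|\lambda|$-measure greater than $1/4$. Choose $v\in C(L)$ vanishing outside $U'_\alpha$, with $\|v\|\leq 1$ and $\int v\,d\lambda>1/4$. Choose a continuous $h:L\To[0,1]$ equal to $1$ on $U_\alpha$ and to $0$ on $U'_\alpha\cup L_\alpha$. Put
$$f_\alpha=h-\frac{\int h\,d\lambda}{\int v\,d\lambda}\,v.$$
Then $f_\alpha\in C_0(\Omega_\alpha)$, $f_\alpha=1$ on $U_\alpha$, and $\int f_\alpha\,d\lambda=0$. Since $hv=0$, we also have $\|f_\alpha\|\leq 4C$. Consequently $\|Tf_\alpha\|\leq 4C^2$, and $Tf_\alpha$ vanishes on $K_\alpha\cup\{z\chi_\alpha\}$. Define
$$V_\alpha=\{x\in K:|\mu_x|(U_\alpha)>1/4\},\qquad W_\alpha=\{x\in K:|(Tf_\alpha)(x)|\geq 1/2\}.$$
The set $V_\alpha$ is an open neighborhood of $z\chi_\alpha$. The set $W_\alpha$ is closed and disjoint from $K_\alpha\cup\{z\chi_\alpha\}$. For $y\in U_\alpha$ we have
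$$1=f_\alpha(y)=\int Tf_\alpha\,d\nu_y\leq\frac12+4C^2|\nu_y|(W_\alpha),$$
so $|\nu_y|(W_\alpha)\geq 1/(8C^2)$.

Now let $\alpha$ range over $S'$. Lemma~\ref{transfer}(ii), applied to $(\nu_y)$ and to $(\mu_x)$, gives
$$(W_\alpha)\leq_{1/(8C^2)}(U_\alpha)\leq_{1/(4C)}(V_\alpha).$$
By Lemma~\ref{transfer}(i), $(W_\alpha)\leq_p(V_\alpha)$ with $p=1/(32C^3)>1/k$. By Proposition~\ref{minimal}, $S'$ is not stationary. This proves the claim.

\smallskip

Since $|D|<\kappa$, Claim A, Lemma~\ref{atom} and (\ref{lower}) give a stationary set $S^*\subset S$ with the following property. For all $\alpha\in S^*$ and $z\in D$ there are $y\in\Omega_\alpha$ and $w\in[-C,C]$ such that $\|\lambda_{\alpha,z}-w\delta_y\|\leq 1/4$.

\smallskip

\emph{Claim B}: For each $\alpha\in S^*$ there is a continuous injection $\varphi_\alpha:Q\To\Omega_\alpha$ such that $\varphi_\alpha(z)$ is an atom of $\lambda_{\alpha,z}$ for every $z\in Q$.

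\emph{Proof of the claim}: Let $P$ be the set of all $(z,y,w)\in Q\times L\times[-C,C]$ such that
$$|(Tf)(z\chi_\alpha)-wf(y)|\leq\tfrac14\|f\|\quad\text{for all }f\in C_0(\Omega_\alpha).$$
This set is compact. Its projection to $Q$ contains $D$, and therefore equals $Q$.

Let $(z,y,w)\in P$. Since $\|\lambda_{\alpha,z}\|\geq 1$, we must have $y\in\Omega_\alpha$ and $|w|\geq 3/4$. The defining condition now reads $\|\lambda_{\alpha,z}-w\delta_y\|\leq 1/4$. In particular $y$ is an atom of $\lambda_{\alpha,z}$. If also $(z,y',w')\in P$ with $y'\neq y$, then $|w|+|w'|=\|w\delta_y-w'\delta_{y'}\|\leq 1/2$, which is impossible. So the projection of $P$ to $Q\times L$ is the graph of a map $\varphi_\alpha:Q\To\Omega_\alpha$. This map is continuous because its graph is compact.

Finally, suppose that $(z,y,w)$ and $(z',y,w')$ belong to $P$. Then
$$\|w'\lambda_{\alpha,z}-w\lambda_{\alpha,z'}\|\leq\tfrac14(|w|+|w'|),$$
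and (\ref{lower}) forces $z=z'$. This proves the claim.

\smallskip

Each $\varphi_\alpha(Q)$ is homeomorphic to $Q$. Let $\alpha<\beta$ be in $S^*$ and $z\in Q$. Since $z\chi_\alpha\in K_\beta$, Theorem~\ref{spectral} shows that $\mu_{z\chi_\alpha}$ annihilates $C_0(\Omega_\beta)$, so its atoms lie in $L_\beta$. Hence $\varphi_\alpha(Q)\subset L_\beta$, whereas $\varphi_\beta(Q)$ is disjoint from $L_\beta$.
\end{proof}

\section{Examples of rigid families}\label{sectexamples}

It remains to construct rigid families. For a finite set of ordinals $a$, we write $a(0)<a(1)<\cdots$ for its elements, and $a<b$ means $\max a<\min b$. We use the theorem of Erd\H{o}s, Dushnik and Miller \cite{DM}: a graph on an infinite set of size $\kappa$ has an independent set of size $\kappa$ or an infinite complete subgraph. Both constructions begin with the same standard reduction.

\begin{lem}\label{prepare}
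Let $c$ be a coloring of $[\kappa]^2$ with fewer than $\kappa$ colors. Let $S'\subset\kappa$ be stationary, and let $E_\alpha\ni\alpha$ be finite subsets of $\kappa$ for $\alpha\in S'$. Put $a_\alpha=E_\alpha\setminus\alpha$, so that $a_\alpha(0)=\alpha$. Then there are $\Gamma\subset S'$ of size $\kappa$, an integer $m$ and a finite set $N$ of colors such that, for all $\alpha<\beta$ in $\Gamma$,
$$|a_\alpha|=m,\qquad a_\alpha<a_\beta,\qquad c([E_\alpha]^2)\subset N,\qquad E_\alpha\cap\Gamma=\{\alpha\}.$$
\end{lem}

\begin{proof}
By Fodor's lemma, the finite sets $E_\alpha\cap\alpha$ have a common bound below $\kappa$ on a stationary subset of $S'$. On a smaller stationary set, the objects $R=E_\alpha\cap\alpha$, $m=|a_\alpha|$ and $N=c([E_\alpha]^2)$ do not depend on $\alpha$. From this set choose $\Gamma$ recursively so that $a_\alpha<a_\beta$ for $\alpha<\beta$. The last condition holds because $R\subset\min\Gamma$ and the sets $a_\alpha$ are pairwise disjoint.
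\end{proof}

In checking (R2) for a point $x$, we call $\alpha$ \emph{exceptional} if $x|E_\alpha\notin K_\alpha\cup\{z\chi_\alpha\}$. Observe that $\supp x$ meets $a_\alpha$ whenever $\alpha$ is exceptional.

\subsection{A family on $\omega_1$}
We use the following special case of \cite[Theorem 5.3]{Moore}, where $\mathbb T$ is the circle.

\begin{thm}[Moore]\label{moore}
There is $o:[\omega_1]^2\To\mathbb T$ with the following property. For every uncountable family of pairwise disjoint $m$-element subsets of $\omega_1$ and every nonempty open $G\subset\mathbb T^m$, there are $a<b$ in the family with $(o(a(i),b(i)))_{i<m}\in G$.
\end{thm}

Compose $o$ with a map of $\mathbb T$ onto $\omega$ all of whose fibers have nonempty interior. We get a coloring $c:[\omega_1]^2\To\omega$ such that, in every family as above, the values $c(a(i),b(i))$, $i<m$, can be prescribed arbitrarily.

\begin{prop}\label{omega1}
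If $D$ is countable, there is a rigid labelled family on $\kappa=\omega_1$.
\end{prop}

\begin{proof}
Let $(d_n)_{n\geq 2}$ list $D$, each element appearing infinitely often. Define
$$\F=\{(A,d_n): n\geq 2,\ 2\leq|A|\leq n,\ c\text{ is constantly }n\text{ on }[A]^2\}.$$
Conditions (F1) and (F2) are clear, since any two elements of $A$ determine $n$. We show that $\omega_1$ is $k$-rigid for every $k\geq 2$.

Given $S'$, $z$ and $(E_\alpha)$, take $\Gamma$, $m$, $N$ from Lemma~\ref{prepare}. Choose $n\geq km$ with $n\notin N$ and $d_n=z$. Join $\alpha<\beta$ in $\Gamma$ by an edge if
$$c(\alpha,\beta)=n\quad\text{and}\quad c(a_\alpha(i),a_\beta(i))=0\text{ for }0<i<m.$$
By the choice of $c$ there is no uncountable independent set. So there is a complete subgraph $I$ with $n$ vertices, and it satisfies (R1).

Let $x\in K$ and $A=\supp x$. No pair in $A$ has color $0$. So for each $0<i<m$ there is at most one $\alpha\in I$ with $a_\alpha(i)\in A$. Hence at most $m-1$ elements of $I\setminus A$ are exceptional. If $|A\cap I|\leq 1$, this leaves at most $m$ exceptional indices in $I$.

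If $|A\cap I|\geq 2$, then $c$ is constantly $n$ on $[A]^2$ and $x=z\chi_A$. Since $n\notin N$, we have $A\cap E_\alpha=\{\alpha\}$ for each $\alpha\in A\cap I$, and these indices are not exceptional. In both cases the number of exceptional indices is at most $m\leq|I|/k$, which is (R2).
\end{proof}

Theorem~\ref{mainEberlein}(a) follows from Propositions~\ref{omega1} and~\ref{basic} and Theorem~\ref{recover}.

\subsection{Higher weights and subsets of Hilbert space}
In the previous proof the size of $I$ had to grow with $m$. A stronger coloring removes this dependence, and it also accommodates any $Q$. Let $\theta\geq|D|$ be an infinite regular cardinal and let $\kappa=\theta^{++}$. The following is the case of finite sets in the relation $\mathrm{Pr}_1(\theta^{++},\theta^{++},\theta^{++},\theta)$ proved in \cite{Shelah}.

\begin{thm}[Shelah]\label{shelah}
There is $c_0:[\kappa]^2\To\kappa$ with the following property. For every family of $\kappa$ pairwise disjoint nonempty finite subsets of $\kappa$ and every $\gamma<\kappa$, there are $a<b$ in the family such that $c_0(\alpha,\beta)=\gamma$ for all $\alpha\in a$ and $\beta\in b$.
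\end{thm}

A well-known coding turns constant patterns into arbitrary ones. We include the argument.

\begin{lem}\label{patterns}
Let $Z$ be a nonempty set with $|Z|\leq\theta$. There is $c:[\kappa]^2\To Z$ with the following property. For every family of $\kappa$ pairwise disjoint $m$-element subsets of $\kappa$ and every $h:m\times m\To Z$, there are $a<b$ in the family with $c(a(i),b(j))=h(i,j)$ for all $i,j<m$.
\end{lem}

\begin{proof}
Choose distinct functions $t_\alpha:\theta^+\To 2$ for $\alpha<\kappa$. Let $(F_\gamma,H_\gamma)$, $\gamma<\kappa$, list all pairs with $F\subset\theta^+$ finite and $H:2^F\times 2^F\To Z$. For $\alpha<\beta$ and $\gamma=c_0(\alpha,\beta)$, put
$$c(\alpha,\beta)=H_\gamma(t_\alpha|_{F_\gamma},t_\beta|_{F_\gamma}).$$
Since $\kappa$ is regular and greater than $\theta^+$, the given family has a subfamily of size $\kappa$ in which $t_{a(i)}|_F=s_i$ for a fixed finite set $F$ and fixed distinct $s_i\in 2^F$. Choose $\gamma$ with $F_\gamma=F$ and $H_\gamma(s_i,s_j)=h(i,j)$, and apply Theorem~\ref{shelah}.
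\end{proof}

\begin{prop}\label{higher}
There is a rigid labelled family $\F$ on $\kappa=\theta^{++}$. If $Q$ is metrizable, it can be chosen so that $K(\F)$ is homeomorphic to a weakly compact subset of $\ell_2(\kappa)$.
\end{prop}

\begin{proof}
Take $c$ from Lemma~\ref{patterns} for $Z=(D\times\omega)\cup\{\ast\}$. Partition $\kappa$ into stationary sets $S_k$, $k\geq 2$. Let $(A,z)\in\F$ if, for some $k\geq 2$ and $n<\omega$,
$$A\subset S_k,\qquad 2\leq|A|\leq k,\qquad c\text{ is constantly }(z,n)\text{ on }[A]^2.$$
Again (F1) and (F2) are clear. We show that $S_k$ is $k$-rigid.

Given $S'\subset S_k$, $z$ and $(E_\alpha)$, take $\Gamma$, $m$, $N$ from Lemma~\ref{prepare}, and choose $n$ with $(z,n)\notin N$. Join $\alpha<\beta$ in $\Gamma$ by an edge if $c(\alpha,\beta)=(z,n)$ and every other pair in $a_\alpha\times a_\beta$ has color $\ast$. By Lemma~\ref{patterns} there is no independent set of size $\kappa$. So there is a complete subgraph $I$ with $k$ vertices, and it satisfies (R1).

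Let $x\in K$ and $A=\supp x$. If $A$ meets at most one of the sets $a_\alpha$, $\alpha\in I$, there is at most one exceptional index. Suppose that $A$ meets at least two of them. No pair in $A$ has color $\ast$, so $A\cap a_\alpha=\{\alpha\}$ for each $\alpha\in I$ such that $A$ meets $a_\alpha$. Hence $c$ is constantly $(z,n)$ on $[A]^2$ and $x=z\chi_A$. Since $(z,n)\notin N$, we get $A\cap E_\alpha=\{\alpha\}$ for all these $\alpha$, and no index is exceptional. As $|I|/k=1$, condition (R2) holds.

Now let $Q$ be metrizable and let $e$ be as in (\ref{embedding}). Write $k(\alpha)=k$ for $\alpha\in S_k$, and consider the map
$$x\mapsto\big(e(x_\alpha)/k(\alpha)\big)_{\alpha<\kappa}.$$
The support of any $x\in K$ is contained in some $S_k$ and has at most $k$ elements. So this map takes $K$ into the unit ball of $\ell_2(\kappa\times\omega)$. It is injective and coordinatewise continuous, hence an embedding for the weak topology.
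\end{proof}

Theorem~\ref{main} follows from Propositions~\ref{higher} and~\ref{basic} and Theorem~\ref{recover}. Taking $D$ countable and $\theta=\omega$ gives Theorem~\ref{mainEberlein}(b).

\section{Final remarks and open problems}

\begin{question}
Our subsets of Hilbert space are far from convex. The unit ball $B(\kappa)$ of $\ell_2(\kappa)$, in its weak topology, has fiber order $[0,1]$ at every point of norm less than one \cite{AK}. So it is not of the type considered here, and our argument does not apply to it. Is $C(B(\kappa))$ isomorphic to $C(L)$ for some zero-dimensional $L$ when $\kappa$ is uncountable?
\end{question}

\begin{question}
The proof of Proposition~\ref{higher} uses the colors of all pairs in $a_\alpha\times a_\beta$, and Theorem~\ref{moore} does not control them all. Can parts (a) and (b) of Theorem~\ref{mainEberlein} be combined in ZFC, so that $K$ is a weakly compact subset of $\ell_2(\omega_1)$?
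\end{question}

\begin{question}
The spaces of Corollary~\ref{cordim} give no upper bound for $\dim L$. Indeed, $Q_\alpha$ is a retract of the clopen set $O_\alpha$, so $C([0,1]^n)$ is complemented in $C(K)$. By Milutin's theorem we may then add a disjoint Hilbert cube to $K$ without changing the isomorphism class of $C(K)$. Given $n\geq 1$, is there in ZFC a compact space $K$ such that $\dim L=n$ whenever $C(L)$ is isomorphic to $C(K)$, as there is under $\diamondsuit$ by \cite{Glo}?
\end{question}

\end{document}
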